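# Cancelling the thermal phonon noise of a continuously pumped atom laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** The beam of a pumped atom laser inherits phase noise from the thermal phonons of its source, and acquires more as it passes through their density fluctuations. In earlier simulations the best outcome, reached with a large Raman kick, was a beam as narrow as the condensate. We show that the two kinds of noise can instead cancel. For a one-dimensional source in the hydrodynamic limit we derive the coherence function of the beam. In a harmonic trap we obtain the dependence of the linewidth on the kick, and show that a slow beam with a graded interaction has phonon noise that vanishes as the square of the kick. A separate resonance calculation accounts for the threshold kick seen numerically. For outcoupling at the wall of a box we find the exact minimum of the noise over all interaction profiles. It is zero if the beam speed is at most one third of the sound speed, and positive for faster subsonic and all supersonic beams. The optimal beam has the coherence of a single mode, even when the source has no long-range order.

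## I. Introduction

An atom laser is made by transferring atoms from a trapped Bose-Einstein condensate to an untrapped state [1,2], which may be held in a waveguide [3]. The source can be pumped [4], and a condensate can now be sustained indefinitely [5]. A source refilled from a thermal cloud is itself thermally excited, so it is important to know how much of this noise must reach the beam.

Much of the theory of the linewidth concerns the lasing mode alone. Number fluctuations make its phase diffuse [6], feedback can reduce this diffusion [7], and general quantum limits are known [8]. Multimode effects have been studied at zero temperature [9]. Thermal excitations were included by Proukakis [10] and by Lee, Haine, Bradley and Davis [11]. To our knowledge, Ref. [11] remains the only study of how the Raman kick affects the thermal linewidth. Its simulations showed strong broadening when the beam starts at less than about twice the sound speed. A larger kick, or switching off the interaction between beam and source, restored the linewidth of the condensate. None of the remedies examined did better.

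Here we show that the linewidth of the condensate is not a limit, and that the most coherent beams are slow ones. The density fluctuations that scatter the beam also drive the phase of the source, so the beam can use them to undo the noise it was born with. Our main result, Eq. (19), gives the least possible phonon noise as a function of the kick for a box source, with explicit profiles that remove it completely. We first solve the harmonically trapped model of Ref. [11] in the same limit.

Two other lines of work are related. The dressing of a moving spin-flipped atom by phonons, and its cancellation at zero momentum for equal scattering lengths, are known for uniform one-dimensional Bose liquids [12,13]. Thermal dephasing of an impurity, including its singularity at the sound speed, is treated in Ref. [14]. Our optimisation is also a problem of controlling a wave from a moving point [15,16], and we use the duality argument standard in that subject.

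## II. Model of the source and the beam

As in Ref. [11], the trapped field $\psi$ obeys the simple-growth stochastic projected Gross-Pitaevskii equation [17]. The outcoupling is weak, so the beam $\phi$ acts neither on the source nor on itself. In the frame rotating at the chemical potential $\mu$,

$$d\psi=\mathcal P\Big[-\frac{i+\gamma}{\hbar}\Big(-\frac{\hbar^2\partial_x^2}{2m}+V+g|\psi|^2-\mu\Big)\psi\,dt+dW_\gamma\Big],\tag{1}$$

$$i\hbar\partial_t\phi=\Big(-\frac{\hbar^2\partial_x^2}{2m}+U+\eta g|\psi|^2-\hbar\delta\Big)\phi-\hbar\Omega(x)e^{ik_0x}\psi .\tag{2}$$

Here $\mathcal P$ projects onto energies below $E_{\rm cut}$, $\gamma$ is dimensionless, and $\langle dW_\gamma^*(x)dW_\gamma(x')\rangle=(2\gamma k_BT/\hbar)\delta(x-x')dt$. Reference [11] has harmonic $V$, $U=0$ and $\eta=g_{12}/g_{11}=1$. We also allow a static beam potential $U(x)$ and a graded interaction $\eta(x)$. Since $g_{12}$ contains the transverse overlap of the two states, $\eta$ can in principle be lowered by steering the guide off the trap axis, without changing a scattering length.

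Write $\psi=\sqrt{n+\delta n}\,e^{i\theta}$, with $gn=\mu-V=mc^2(x)$. Atoms are emitted at $x=0$ with speed $v_0=\hbar k_0/m$. With $c_0=c(0)$, we define

$$M=\frac{v_0}{c_0},\qquad \xi=\frac{\hbar}{mc_0},\qquad S=\frac{gk_BT}{\hbar^2},\qquad \lambda_T=\frac{2c_0^2}{S}.$$

The length $\lambda_T$ is the phase coherence length.

For a source of length $L$, we take the hydrodynamic limit $\xi/L\to0$ at fixed $M$, $L/\lambda_T$, $\gamma L/\xi$ and profile $\eta(x/L)$. We keep $J$ phonon modes and afterwards let $J$ be large. In this limit $\delta n/n=O(\xi/L)$, but $\theta$ need not be small. The leading order of Eq. (1) is

$$\hbar\partial_t\theta=-g\,\delta n,\qquad \partial_t^2\theta+\Gamma\partial_t\theta=\partial_x(c^2\partial_x\theta)+\zeta ,\tag{3}$$

where $\Gamma=2\gamma gn/\hbar$ and $\langle\zeta(x,t)\zeta(x',t')\rangle=2\Gamma S\,\delta(x-x')\delta(t-t')$.

We assume that emission is confined to a zone much shorter than $L$. This can be arranged by focusing the Raman beams. It also holds for the uniform coupling of Ref. [11], where the phase mismatch $\eta m\omega_x^2x^3/6\hbar v_0$ selects a zone of relative size $O[(\xi/L)^{1/3}]$. The emitted wave is then a constant times $e^{i\theta(0,t)}$.

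Let $v(x)$ be the classical speed in the mean potential $U+\eta gn$. Substituting $\phi=v^{-1/2}\exp(i\int mv\,dx/\hbar)\,\beta$ into Eq. (2) gives, downstream of the emission zone,

$$(\partial_t+v\partial_x)\beta=-\frac{i}{\hbar}\eta g\,\delta n\,\beta=i\eta\,(\partial_t\theta)\,\beta .\tag{4}$$

The omitted terms vanish in our limit. For a slow beam they are of relative order $\hbar\omega/mv^2$, where $\omega$ is the phonon frequency. The output therefore has constant amplitude, and the part emitted at time $t$ has phase

$$\Phi(t)=\theta(0,t)+\int_0^{X}\eta(x)\,(\partial_t\theta)\big(x,t+\tau(x)\big)\frac{dx}{v(x)} .\tag{5}$$

Here $\tau(x)=\int_0^x dx'/v$, and $X$ is the point where the beam stops interacting with the source. Except for Sec. V, what follows is derived from Eqs. (3) and (5).

## III. Temporal coherence of the beam

We take the weak-damping limit $\Gamma\to0$, and restore $\Gamma$ in Sec. VII. Expand $\theta=\sum_j\theta_j(t)\rho_j(x)$ in the orthonormal solutions of $-(c^2\rho_j')'=\omega_j^2\rho_j$. The mode $\rho_0$ is constant and describes the global phase. The modes are independent and Gaussian, with $\langle\dot\theta_j^2\rangle=S$ and, for $j\ge1$, $\langle\theta_j^2\rangle=S/\omega_j^2$.

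By Eq. (5), phonon $j$ enters $\Phi$ with amplitude

$$F_j=\rho_j(0)-i\omega_j\int_0^X\eta\,\rho_j\,e^{-i\omega_j\tau}\frac{dx}{v}.\tag{6}$$

Gaussian averaging gives, to all orders in the phase fluctuations,

$$|g^{(1)}(t)|=\exp\Big[-\frac{\sigma^2t^2}{2}-S\sum_{j\ge1}\frac{|F_j|^2}{\omega_j^2}(1-\cos\omega_jt)\Big],\qquad \sigma^2=S\rho_0^2.\tag{7}$$

We use two measures of the noise,

$$\Delta\omega^2=\sigma^2+S\sum_{j\ge1}|F_j|^2,\qquad W=S\sum_{j\ge1}\frac{|F_j|^2}{\omega_j^2}.\tag{8}$$

The first is the squared rms linewidth used in Ref. [11], and it depends on the cutoff. The second is the phase variance due to phonons, and $e^{-W}$ is the weight of the zero-phonon line. The values $\Delta\omega_c$ and $W_c$ for the condensate at $x=0$ follow by setting $\eta=0$.

To evaluate $F_j$, drop the index and put $\chi=c^2\rho'/i\omega$, so that $\rho'=i\omega\chi/c^2$ and $\chi'=i\omega\rho$. If $v\ne c$ along the path, differentiation verifies that for any smooth $A(x)$ and $B(x)$,

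$$i\omega\!\int_0^X\! e^{-i\omega\tau}(A\rho+B\chi)\,dx=\Big[e^{-i\omega\tau}(\tilde A\rho+\tilde B\chi)\Big]_0^X-\int_0^X\! e^{-i\omega\tau}(\tilde A'\rho+\tilde B'\chi)\,dx,\tag{9}$$

where

$$\tilde A=\frac{c^2v(A+vB)}{v^2-c^2},\qquad \tilde B=\frac{v(vA+c^2B)}{v^2-c^2}.$$

The term at $X$ vanishes at a Thomas-Fermi edge, where $c^2=\chi=0$. It also vanishes if $\eta$ has gone smoothly to zero.

Taking $(A,B)=(-\eta/v,0)$ gives $\tilde A=y$ and $\tilde B=yv/c^2$, with $y=\eta c^2/(c^2-v^2)$. Hence

$$F_j=(1-y_0)\rho_j(0)+iy_0\frac{v_0\rho_j'(0)}{\omega_j}+R_j,\qquad y_0=\frac{\eta(0)}{1-M^2},\tag{10}$$

where $R_j=-\int e^{-i\omega_j\tau}[y'\rho_j+(yv/c^2)'\chi_j]\,dx$.

Now apply Eq. (9) to $R_j$. The $L^2$ norms satisfy $\|\rho_j\|=1$ and $\|\chi_j\|\le\max c$, so $R_j=O(1/\omega_j)$ whenever $\rho_j(0)$ and $\chi_j(0)$ are bounded. If $v$ is constant and small, both coefficients in this second step carry a factor $v$, and $R_j=O(v/\omega_j)$.

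Physically, $y$ is the number of atoms missing from the depletion cloud that travels with a beam atom. Outcoupling leaves a hole of one atom, and the noise measures how poorly the hole matches the cloud.

## IV. Linewidth and momentum kick in a harmonic trap

For a Thomas-Fermi radius $R$ we have $c^2=c_0^2-\omega_x^2x^2/2$, and the modes are [18]

$$\rho_j=\sqrt{(j+\tfrac12)/R}\;P_j(x/R),\qquad \omega_j=\omega_x\sqrt{j(j+1)/2}.$$

For even $j$, $\rho_j'(0)=0$ and $\rho_j(0)^2\to2/\pi R$. For odd $j$, $\rho_j(0)=0$ and $c_0^2\rho_j'(0)^2/\omega_j^2\to2/\pi R$.

First let $U=0$ and let $\eta\geq0$ be constant, so that $v^2=v_0^2+\eta\omega_x^2x^2$. If $M>1$, the beam is supersonic throughout, and Eq. (10) gives

$$\lim_{J\to\infty}\frac{\Delta\omega^2}{\Delta\omega_c^2}=(1-y_0)^2+M^2y_0^2\;\overset{\eta=1}{=}\;\frac{M^2(1+M^2)}{(1-M^2)^2}.\tag{11}$$

For $\eta=1$ the ratio exceeds unity by $3/M^2$ at large kicks and diverges at $M=1$. The same combination appears in the weak-coupling spin-flip exponent of a uniform liquid [13].

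If $M<1$, the beam accelerates through a sonic point $v=c$, at which

$$a_*\equiv\frac{d(v-c)}{d\tau}=\omega_x\sqrt{(\eta+\tfrac12)(c_0^2-v_0^2)}.$$

For large $j$, $\rho_j\simeq(2c_0/\pi Rc)^{1/2}\cos(\omega_j\int dx/c+\text{const})$. The forward-running part makes the phase in Eq. (6) stationary at the sonic point, with second derivative $\omega_ja_*/c$ with respect to $\tau$. Stationary phase gives

$$|F_j|^2\simeq\frac{\eta^2c_0\,\omega_j}{Ra_*}.\tag{12}$$

Since $\omega_j\simeq jc_0/R$, the sum in Eq. (7) is logarithmic. For $1/\omega_J\ll t\ll1/\omega_x$,

$$|g^{(1)}(t)|\propto(\omega_Jt)^{-\alpha},\qquad \Delta\omega^2\simeq\frac{\alpha\omega_J^2}{2},\qquad \alpha=\frac{\eta^2S}{a_*}.\tag{13}$$

By comparison, $\Delta\omega_c^2\simeq S\omega_J/\pi c_0$ grows only linearly with the cutoff. In this limit the poor coherence of a slow beam is caused by the sonic crossing.

The crossing can be avoided. Choose $U=-\eta gn$, so that the speed is constant. Let $\eta$ be any fixed smooth profile with $\eta(0)=1$ that vanishes beyond some $x_1<R$. For small $M$ the beam is subsonic wherever it interacts. In Eq. (10), $1-y_0=O(M^2)$, and the other two terms are $O(M)$ uniformly in $j$. Therefore, for $J\ge2$,

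$$W\le CM^2W_c,\qquad \Delta\omega^2-\sigma^2\le CM^2(\Delta\omega_c^2-\sigma^2),\tag{14}$$

where $C$ is independent of $M$, $J$ and $T$. In the trap of Ref. [11], the phonon noise of the beam can thus be made an arbitrarily small fraction of that of the condensate. Beyond $x_1$ the beam may be accelerated to any speed.

## V. Origin of the threshold kick

The cutoff used in Ref. [11] lies beyond the phonon regime, so the threshold found there involves dispersion and recoil. We treat these by the golden rule in the local-density approximation.

Let $E_q=\hbar^2q^2/2m$ and $\epsilon_q=\sqrt{E_q(E_q+2mc^2)}$. A beam atom can emit (upper sign) or absorb (lower sign) an excitation if $\hbar vq\mp E_q=\epsilon_q$. There is one positive root,

$$q_*=\frac{m|v^2-c^2|}{\hbar v},\qquad \epsilon_*=\frac{m|v^4-c^4|}{2v^2}.\tag{15}$$

It describes emission for $v>c$ and absorption for $v<c$. At this root the energy mismatch has slope of magnitude $\hbar vE_q/\epsilon_q$ with respect to $q$. For mode occupation $N(\epsilon)$, the rate is therefore

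$$\frac{\eta^2g^2n}{\hbar}\int dq\,\frac{E_q}{\epsilon_q}N(\epsilon_q)\,\delta(\hbar vq\mp E_q-\epsilon_q)=\frac{\eta^2g^2n\,N(\epsilon_*)}{\hbar^2v}.\tag{16}$$

A classical field has $N=k_BT/\epsilon$ for $q<q_c(x)=\sqrt{2m(E_{\rm cut}-V)}/\hbar$. Each event shifts the beam frequency by $\epsilon_*/\hbar$. To lowest order in the scattering probability, the added variance is

$$\Delta\omega^2_{\rm res}=\frac{Sm^2}{2\hbar^2}\int_{q_*<q_c}\eta^2c^2\Big|1-\frac{c^4}{v^4}\Big|\,dx .\tag{17}$$

For a low cutoff only the neighbourhood of the sonic point contributes, and Eq. (17) reduces to $\alpha\omega_J^2/2$, in agreement with Eq. (13). For $q_c\sim1/\xi$ it exceeds $\Delta\omega_c^2$ by a factor of order $R/\xi$, if the resonant region is a finite fraction of the cloud.

For $M>1$, $q_*$ increases along the path while $q_c$ decreases. The resonance is therefore present exactly when $q_*(0)<q_c(0)$, that is, when

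$$k_0<k_{\rm th}=\tfrac12\Big[q_c(0)+\sqrt{q_c(0)^2+4/\xi^2}\Big].\tag{18}$$

Reference [11] used $\mu=102\hbar\omega_x$, $E_{\rm cut}=150\hbar\omega_x$ and an oscillator length of $3.41\ \mu$m. Equation (18) then gives $k_{\rm th}=2.17/\xi=6.4\times10^6\ {\rm m}^{-1}$, with no adjustable parameter. The reported threshold is $6\times10^6\ {\rm m}^{-1}$.

This suggests that the factor of two observed there depends on the cutoff. Doubling $E_{\rm cut}$ should move the threshold to $8.2\times10^6\ {\rm m}^{-1}$. Reference [11] reports no significant cutoff dependence in its checks, so a scan of the kick at the higher cutoff would test this explanation.

## VI. Optimal outcoupling from a box

We now determine how far the noise can be reduced at a given kick. Let the source be uniform on $0<x<L$, with emission next to the wall at $x=0$. The far wall confines only the trapped state, and $U=-\eta gn$ keeps the beam speed constant. Then

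$$\rho_j=\sqrt{2/L}\,\cos(j\pi x/L),\qquad \omega_j=j\pi c/L,\qquad W_c=\frac{2L}{3\lambda_T}.$$

We take $J\to\infty$ and exclude $M=1$, where the whole path is sonic. The infimum of $W$ over all real square-integrable profiles $\eta$ is

$$\boxed{\;\frac{W_{\min}}{W_c}=\begin{cases}0,&0<M\le\frac13,\\[6pt] \dfrac{(1+M^2)^2(3M-1)^4}{4M^4(3M^2-2M+3)^2},&\frac13<M<1,\\[12pt] \dfrac{(1+M^2)^2}{4M^4},&M>1.\end{cases}\;}\tag{19}$$

For $M\le1/3$, zero is attained by a continuous, non-increasing profile that falls from $\eta(0)=1-M^2$ to $\eta(L)=0$.

To prove this, set $L=c=1$ and define

$$a=\frac1M-1,\qquad b=\frac1M+1,\qquad r=\frac ab .$$

**Construction for $M\le1/3$.** Take $\eta(x)=(1-M^2)\int_x^1p(x')\,dx'$, where $p$ is a probability density on $[0,1]$. Let $\hat p(k)=\int pe^{-ikx}dx$. Then $\int_0^1\eta e^{-ikx}dx=(1-M^2)[1-\hat p(k)]/ik$, and Eq. (6) becomes

$$\frac{F_j}{\rho_j(0)}=\frac{1+M}{2}\,\hat p(j\pi a)+\frac{1-M}{2}\,\hat p(j\pi b).\tag{20}$$

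If $M=1/3,1/5,1/7,\dots$, then $a$ and $b$ are even integers, and $p=1$ makes both terms vanish. Thus the linear ramp

$$\eta(x)=(1-M^2)(1-x/L)$$

cancels every phonon. Its compensating potential $U$ is simply a uniform force.

For any $M\le1/5$, let $p$ be the convolution of the uniform densities on $[0,2/a]$ and $[0,2/b]$. Its support has length $4M/(1-M^2)<1$, and both terms of Eq. (20) again vanish.

For $1/5\le M\le1/3$ we have $1/2\le r\le2/3$ and $a\ge2$. Put $p(x)=(a/2)h(ax/2)$, with $h=0$ outside $[0,1]$. Define $(Kh)(z)=r[h(rz)+h(rz+r)]$ for $z\in[0,1]$. Because $1/r\le2$, a change of variables turns Eq. (20) into

$$\frac{F_j}{\rho_j(0)}=\frac{1+M}{2}\int_0^1(h+rKh)\,e^{-2\pi ijz}\,dz .\tag{21}$$

The map $h\mapsto1+r-rKh$ is a contraction in the supremum norm, with constant $2r^2\le8/9$. It preserves the bounds $0\le h\le1+r$. It therefore has a non-negative fixed point, for which $h+rKh$ is constant and all $F_j$ vanish. Since $\int Kh=\int h$, the fixed point has $\int h=1$, as required.

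**Reduction for $M>1/3$.** The phonon part of the phase is $H(t-x)+H(t+x)$, where $H=\sum_{j\ge1}\theta_j/\sqrt2$ has period 2 and zero mean. By equipartition, the Fourier coefficients of $f=H'$ are independent and have equal variance. So $f$ is white noise on the Hilbert space $\mathcal H$ of zero-mean, 2-periodic functions.

Integration by parts gives $2H(0)=\int_0^2\ell f\,ds$, with $\ell(s)=s-1$. The phonon part of Eq. (5) at $t=0$ is then

$$\int_0^2\ell f\,ds+\frac1M\int_0^1\eta(x)\,[f(ax)+f(bx)]\,dx\equiv\langle\ell+\mathcal A\eta,f\rangle ,\tag{22}$$

which defines a bounded operator $\mathcal A:L^2(0,1)\to\mathcal H$. Hence $W/W_c=\|\ell+\mathcal A\eta\|^2/\|\ell\|^2$, where $\|\ell\|^2=2/3$.

The distance from $\ell$ to the range of $\mathcal A$ is the norm of its projection on the kernel of $\mathcal A^\dagger$. Therefore

$$\frac{W_{\min}}{W_c}=\frac32\,\sup_f\frac{\big(\int_0^2sf\,ds\big)^2}{\int_0^2f^2\,ds},\qquad f(ax)+f(bx)=0\ \ (0<x<1),\tag{23}$$

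with $f\in\mathcal H$. The admissible $f$ are the sound waves whose density perturbation vanishes at the atom throughout its passage. No profile can respond to them.

**Evaluation for $1/3<M<1$.** Here $0<a<2$, $b=a+2$ and $r<1/2$. The constraint reads $f(s)=-f(s/r)$ on $(0,a)$. Modulo 2, the argument $s/r$ covers $(0,a)$ twice and $(a,2)$ once. For given values of $f$ on $(a,2)$, this is a fixed-point equation in $L^2(0,a)$ with contraction constant $\sqrt{2r}<1$. Thus $f$ may be chosen freely on $(a,2)$, and is then determined on $(0,a)$.

Let $I_0,I_1,I_2$ be the integrals of $f$, $sf$ and $f^2$ over $(0,a)$, and let $G_0,G_1,G_2$ be those over $(a,2)$. The constraint gives

$$I_0=-r(2I_0+G_0),\qquad I_1=-r^2(2I_1+2I_0+G_1),\qquad I_2=r(2I_2+G_2).$$

Zero mean is therefore equivalent to $G_0=0$, and then $I_0=0$. It follows that

$$\int_0^2sf\,ds=\frac{1+r^2}{1+2r^2}\,G_1,\qquad \int_0^2f^2\,ds=\frac{1-r}{1-2r}\,G_2 .$$

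By the Cauchy-Schwarz inequality, the maximum of $G_1^2/G_2$ subject to $G_0=0$ is $(2-a)^3/12$. Substituting

$$\frac{2-a}{2}=\frac{1-2r}{1-r}=\frac{3M-1}{2M},\qquad \frac{1+r^2}{1+2r^2}=\frac{2(1+M^2)}{3M^2-2M+3}$$

into Eq. (23) gives the second line of Eq. (19).

**Evaluation for $M>1$.** Here $a<0$ and $b+|a|=2$. The constraint says that $f(bx)=u(x)$ and $f(2-|a|x)=-u(x)$ for an arbitrary function $u$ on $(0,1)$. Zero mean requires $\int u=0$. Then

$$\int_0^2sf\,ds=(a^2+b^2)\int_0^1xu\,dx,\qquad \int_0^2f^2\,ds=2\int_0^1u^2\,dx.$$

The maximum of $(\int xu)^2/\int u^2$ is $1/12$, so Eq. (23) gives $(a^2+b^2)^2/16$. Since $a^2+b^2=2(1+M^{-2})$, this is the third line of Eq. (19), and the proof is complete.

The speed $c/3$ is the one at which $a=2$, so that the co-propagating wave passes the atom for one full period. The supersonic bound also has a simple meaning. The phase of the source is quietest at the centre of the box, where only even modes contribute and the variance is $W_c/4$. A supersonic beam launched from the wall never does as well as that point.

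When all $F_j$ vanish, Eq. (7) attains its largest possible value at every time. We may compare this with the centre of the source, using $\sum_j(1-\cos jz)/j^2=\pi z/2-z^2/4$ for $0\le z\le2\pi$:

$$|g^{(1)}_{\rm beam}(t)|=e^{-c^2t^2/L\lambda_T},\qquad |g^{(1)}_{\rm centre}(t)|=e^{-c|t|/\lambda_T}\quad(|t|\le L/c).\tag{24}$$

For $L>\lambda_T$, the $1/e$ coherence time of the beam is longer by $\sqrt{L/\lambda_T}$, a factor that grows without bound. The cancellation acts only on the phase, so unlike a spectral filter it discards no atoms.

## VII. Influence of the pump noise

The reservoir disturbs the phonons while an atom is in transit, so the cancellation is imperfect when $\Gamma>0$. We bound the residue for the linear ramps with $M=1/3,1/5,\dots$ and any $\Gamma$, again with $L=c=1$.

With $x=M\tau$ and $\kappa=(1+M^2)/(1-M^2)$, define

$$w_j(\tau)=\frac{M\rho_j(0)}{\omega_j}\Big[(1-x)\sin\omega_jx+\frac{\kappa}{\omega_j}\Big(\cos\omega_jx-\cos\frac{\omega_jx}{M}\Big)\Big].\tag{25}$$

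Differentiation shows that $\ddot w_j+\omega_j^2w_j=-d(\eta\rho_j)/d\tau$, with $w_j(0)=0$ and $\dot w_j(0)=M^2\rho_j(0)$. Both $w_j$ and $\dot w_j$ vanish at $\tau=1/M$. Integrating by parts, the contribution of mode $j$ to Eq. (5) is

$$\Phi_j(t)=\int_0^{1/M}w_j(\tau)\,(\ddot\theta_j+\omega_j^2\theta_j)(t+\tau)\,d\tau .$$

By Eq. (3), the process $\ddot\theta_j+\omega_j^2\theta_j$ has spectral density

$$2\Gamma S\,\frac{(\omega_j^2-\omega^2)^2}{(\omega_j^2-\omega^2)^2+\Gamma^2\omega^2}\le2\Gamma S .$$

Hence $\langle\Phi_j^2\rangle\le2\Gamma S\int w_j^2\,d\tau$. Elementary integration gives

$$\int w_j^2\,d\tau=\frac{M\rho_j(0)^2}{\omega_j^2}\Big(\frac16+\frac{Q}{\omega_j^2}\Big),\qquad Q=\kappa^2-\frac14+\frac{\kappa(1+3M^2)}{2(1-M^2)}\le\frac94 .$$

We sum using $\sum\omega_j^{-2}=1/6$ and $\sum\omega_j^{-4}=1/90$. Restoring units, the total phonon variance $W=\sum_{j\ge1}\langle\Phi_j^2\rangle$ satisfies

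$$\frac{W}{W_c}\le\frac{19}{30}\,M\,\frac{\Gamma L}{c}.\tag{26}$$

At any fixed damping, slowing the beam makes the residue as small as desired.

The global phase $\bar\theta=\rho_0\theta_0$ enters $\Phi$ as $M^2\bar\theta(t)$ plus $1-M^2$ times its average over the transit. Such averaging cannot increase the variance of its increments. The frequency $d\bar\theta/dt$ is an Ornstein-Uhlenbeck process with variance $\sigma^2$ and decay rate $\Gamma$, so

$$|g^{(1)}(t)|\ge e^{-2W}\exp\Big[-\frac{\sigma^2}{\Gamma^2}\big(\Gamma|t|-1+e^{-\Gamma|t|}\big)\Big].\tag{27}$$

The second factor is the coherence of a single mode whose phase diffuses through number fluctuations, as in Ref. [6]. Its final decay rate is $\sigma^2/\Gamma=k_BT/(2\gamma\hbar nL)$. No profile or kick can change this rate, because $\Phi-\bar\theta$ is always stationary with finite variance.

As an example, take the central density and sound speed of Ref. [11], with $L=1$ mm, $T=48$ nK, $\gamma=10^{-4}$ and $M=1/5$. Then $\hbar\omega_1/mv^2\approx0.03$, $W_c\approx1.6$ and $\Gamma L/c\approx0.6$. Equation (26) bounds $W$ by about $0.12$, compared with $0.40$ at the quietest point of the source.

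The resonance of Sec. V must also be avoided. Here it requires absorption at $\epsilon_*\approx12.5\mu$, and $k_BT\approx\mu$. With the Bose occupation in Eq. (16), its total probability is below $10^{-4}W_c$.

## VIII. Conclusions

We have derived the coherence function of a thermally pumped atom laser in the hydrodynamic limit. In a harmonic trap, the broadening at small kicks comes from resonance with the excitations of the source. A slow beam that decouples before reaching the sonic point avoids this resonance and also sheds the phase noise of the source. For outcoupling at the wall of a box, Eq. (19) gives the exact optimum. All phonon noise can be removed at speeds up to $c/3$, leaving only the fluctuations of the global phase.

Equations (19) and (26) are exact for the limiting equations (3) and (5), which are the leading terms of a formal expansion and require $\xi/L\ll M^2$. We have not calculated the corrections from modes with $q\xi\gtrsim M^2$. These modes carry only a fraction of order $\xi/(M^2L)$ of $W_c$, but they can dominate the rms linewidth when the cutoff is high. The phase variance and the coherence time are therefore the quantities by which the scheme should be tested in a simulation or an experiment.
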